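\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Aff}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\ms}{\mathcal}
\newcommand{\ol}{\overline}
\newcommand{\lra}{\longrightarrow}
\newcommand{\inv}{^{-1}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\diag}{diag}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\begin{document}
\title[Homogeneity depends on the ground field]
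{An affine variety which is homogeneous over the algebraic numbers
but not over the complex numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\it Mathematics Subject Classification} (2020) 14R20, 14J50, 19E15}

\begin{abstract}
We show that transitivity of the automorphism group of an affine variety
can be lost under an extension of algebraically closed fields.
We give equations of a smooth affine eightfold over $\QQ$ whose
automorphism group is transitive over $\ol\QQ$ and has uncountably many
orbits over $\CC$. This variety carries an invertible function which can be
multiplied by $\lambda\in\CC^*$ through an automorphism exactly when
$\lambda$ is algebraic. The construction works over the algebraic closure
of any global field, whereas no such example exists over a field of
infinite transcendence degree.
\end{abstract}
\maketitle

\section{Introduction}
A variety $X$ over an algebraically closed field $k$ is called
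{\em homogeneous} if the group $\Aut(X)$ of its $k$-automorphisms is
transitive on $X(k)$. Homogeneous spaces of algebraic groups have this
property, but in the affine case there are many more examples.
Every smooth flexible affine variety is homogeneous \cite{AFKKZ},
and homogeneous varieties which are not homogeneous spaces are studied in
\cite{ASZ,AZ}.

For homogeneous spaces and flexible varieties, transitivity comes from
algebraic families of automorphisms. It therefore survives any
algebraically closed extension of $k$, and it already holds for
Ramanujam's identity component $\Aut^0(X)$, which consists of the
automorphisms that can be joined to the identity in a connected algebraic
family \cite{Ra}. This suggests two questions.
Is homogeneity always preserved when $k$ is enlarged?
Is $\Aut^0(X)$ transitive on every homogeneous variety?

If $k$ has infinite transcendence degree over its prime field, a
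specialisation argument answers the first question positively
(Proposition \ref{prop:large}). The same hypothesis on $k$ appears in the
Generic Equivalence Theorem of Kraft and Russell \cite{KR}, which compares
the closed fibres of an affine family with its generic fibre and is the
closest earlier work known to us. We do not know a printed source for the
two questions above. The main result of this article is that both have a
negative answer over $\ol\QQ$.

\begin{theorem}\label{thm}
Let $k_0$ be the algebraic closure of a global field. There is a smooth
irreducible affine variety $X$ of dimension eight over $k_0$ such that, for
an algebraically closed field $k\supset k_0$, the variety $X_k$ is
homogeneous if and only if $k=k_0$.
\end{theorem}

\begin{corollary}\label{cor}
For this variety $\Aut(X)$ is transitive, while $\Aut^0(X)$ fixes a
non-constant regular function. If $k_0=\ol\QQ$, then $\Aut(X_{\CC})$ has
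uncountably many orbits.
\end{corollary}

For $k_0=\ol\QQ$ one can take the subvariety of $\Gm\times\Aff^{10}$ given by
\begin{gather*}
u_1v_1=z_1(1-z_1),\qquad u_2v_2=z_2(1-z_2),\\
w_1\big(1+(t-1)z_1+fy_1\big)+w_2\big((t-1)(1+z_2)+fy_2\big)=1,
\end{gather*}
where $t$ is the coordinate of $\Gm$ and $f=u_1v_1u_2v_2$.

The proof goes as follows. The variety $X$ is built from a one-parameter
group of matrices $g_t$ on a cycle of four lines in the affine plane.
If $g_\lambda$ extends to an invertible matrix on the plane, then
multiplication of $t$ by $\lambda$ lifts to $X$. Such an extension exists
for all $\lambda\in k_0^*$ because $K_2(k_0)=0$
(Proposition \ref{prop:lift}). Each fibre $F_\tau=\{t=\tau\}$ is contained
in a single orbit (Proposition \ref{prop:fibre}), so $X$ is homogeneous
over $k_0$. Since the fibres are homogeneous, they contain no distinguished
subvarieties by which we could tell them apart. Instead we use the action
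of $K_2(k)$ on their cycles of codimension two. For a fixed $c\in k_0^*$,
the symbol $\{\tau,c\}$ annihilates $\CH^2(F_\tau)\simeq\ZZ$, whereas no
non-zero element annihilates $\CH^2(F_1)$. The symbol is non-zero if
$\tau\notin k_0$, and then $F_\tau\not\simeq F_1$
(Proposition \ref{prop:noniso}).

Several ingredients are classical. The relation between $SK_1$ of a
configuration of lines and $K_2$ of the ground field goes back to Roberts
\cite{Rob}. That $K$-theory behaves differently over $\ol\QQ$ and over
$\CC$ is a theme of the Bloch--Beilinson conjectures; see \cite{KS} for the
case of vector bundles on affine cones. We use the device of Jouanolou
\cite{Jo} to make our variety affine, and a method of Gromov and Winkelmann
\cite{Wi,FKZ} to move points in the complement of a subvariety of
codimension two.

As for notation, $k_0$ always denotes the algebraic closure of a global
field, and $k$ an algebraically closed field containing $k_0$.
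We fix $c\in k_0^*$ which is not a root of unity; the equations above
correspond to $c=2$. We put
\[
\ell_\lambda(z)=1+(\lambda-1)z,\qquad f_i=z_i(1-z_i),\qquad f=f_1f_2 .
\]
Thus $\ell_\lambda(0)=1$ and $\ell_\lambda(1)=\lambda$.
If $\lambda\neq0,1$, the root $1/(1-\lambda)$ of $\ell_\lambda$ is
different from $0$ and $1$. Milnor $K$-groups are written additively.

\section{Matrices on a cycle of four lines}\label{s:lines}
In this section we first recall some results from $K$-theory, and then
apply them to extend matrices from the curve $\{f=0\}$ to the plane.

\begin{lemma}\label{lem:K2}
\begin{enumerate}
\item[\em (i)] $K_2(k_0)=0$.
\item[\em (ii)] If $\tau\in k\setminus k_0$, then $\{\tau,c\}\neq0$ in
$K_2(k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $K_2$ of a global field is torsion \cite{Ga,BT}, so $K_2(k_0)$ is
torsion. The group $K_2$ of an algebraically closed field is uniquely
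divisible \cite{BT}. This gives (i).

For (ii), the tame symbol of $\{\tau,c\}\in K_2(k_0(\tau))$ at $\tau=0$ is
$c$, which has infinite order. So it is enough to know that the kernel of
$K_2(L)\to K_2(L')$ is torsion for every field extension $L'/L$.
This holds for finite extensions by the transfer, and for $L'=L(x)$ by
specialisation. The general case follows by taking towers and direct limits.
\end{proof}

We will use the following two theorems.

\begin{proposition}[Milnor {\cite[\S2 and Theorem 6.4]{Mi}}]\label{prop:Mi}
Let $\Lambda=\Lambda_1\times_{\Lambda'}\Lambda_2$ be a fibre product of
commutative rings, with both maps $\Lambda_i\to\Lambda'$ surjective.
\begin{enumerate}
\item[\em (i)] Patching $\Lambda_1^n$ and $\Lambda_2^n$ by
$g\in\GL_n(\Lambda')$ gives a projective $\Lambda$-module of rank $n$.
It is free if and only if $g=\ol G_2\,\ol G_1^{\,-1}$ for some
$G_i\in\GL_n(\Lambda_i)$, where the bar denotes the image over $\Lambda'$.
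\item[\em (ii)] There is an exact sequence
\[
K_2(\Lambda')\lra K_1(\Lambda)\lra K_1(\Lambda_1)\oplus K_1(\Lambda_2).
\]
\end{enumerate}
\end{proposition}

\begin{proposition}[Murthy--Swan \cite{MS}, Suslin \cite{Su}]\label{prop:Su}
Over a finitely generated commutative algebra of dimension two over an
algebraically closed field, every stably free module of rank two is free.
\end{proposition}

Let $R=k_0[z_1,z_2]$ and $A=R/(f)$.

\begin{proposition}\label{prop:lift}
Every $g\in\GL_2(A)$ with $\det g\in k_0^*$ is the image of a matrix in
$\GL_2(R)$.
\end{proposition}

\begin{proof}
After multiplying by a constant matrix we may assume that $\det g=1$.
As $f_1$ and $f_2$ have no common factor, $A$ is the fibre product of
$R/(f_1)$ and $R/(f_2)$ over $R/(f_1,f_2)\simeq k_0^4$.
Each $R/(f_i)$ is a product of two polynomial rings in one variable, so $g$
has trivial class in $K_1(R/(f_i))$. By Lemma \ref{lem:K2} (i) and
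Proposition \ref{prop:Mi} (ii), the class of $g$ in $K_1(A)$ is trivial.
Hence for some $n$ the matrix $\diag(g,1_n)$ is a product of elementary
matrices, and so it lifts to $\GL_{n+2}(R)$.

Now consider the two-dimensional algebra
\[
D=R\times_AR\simeq R[\varepsilon]/(\varepsilon^2-f\varepsilon),
\]
and let $P$ be the $D$-module of rank two obtained by patching with $g$.
By Proposition \ref{prop:Mi} (i), $P\oplus D^n$ is free. Therefore $P$ is
free by Proposition \ref{prop:Su}. Applying Proposition \ref{prop:Mi} (i)
again, we find that $g$ is the image of $G_2G_1\inv$ with
$G_1,G_2\in\GL_2(R)$.
\end{proof}

The matrices to which we apply this come from
\[
e=\begin{pmatrix}
z_1 & f_1\,\ell_{1/c}(z_2)\\
\ell_c(z_2) & 1-z_1
\end{pmatrix}.
\]
The trace of $e$ is one, and $\det e=f_1\big(1-\ell_c(z_2)\ell_{1/c}(z_2)\big)$.
The second factor vanishes at $z_2=0$ and $z_2=1$, so $f$ divides $\det e$.
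Thus $e^2=e$ over $A$, and the matrices $g_t=1+(t-1)e$ satisfy
\begin{equation}\label{group}
\det g_t\equiv t,\qquad g_\lambda g_t\equiv g_{\lambda t}\pmod f .
\end{equation}
We denote the first column of $g_t$ by
\[
r_t=\begin{pmatrix}\ell_t(z_1)\\ (t-1)\,\ell_c(z_2)\end{pmatrix}.
\]
By \eqref{group}, $r_t$ has no zero on $\{f=0\}$ if $t\neq0$.
From Proposition \ref{prop:lift} and \eqref{group} we obtain the following.

\begin{corollary}\label{cor:lift}
For every $\lambda\in k_0^*$ there is $G\in\GL_2(R)$ such that
$Gr_t\equiv r_{\lambda t}$ modulo $f$, identically in $t$.
\end{corollary}

\section{An affine eightfold fibred over the multiplicative group}
All varieties in this section are defined over $k_0$, and we regard them
as varieties over $k$ without changing notation. Let
\[
Q=\{uv=z(1-z)\}\subset\Aff^3 .
\]
This smooth surface is the variety of idempotent matrices
$\left(\begin{smallmatrix}z&u\\ v&1-z\end{smallmatrix}\right)$ of rank one.
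The group $\SL_2$ acts transitively on $Q$ by conjugation, and sending an
idempotent to its image makes $Q$ an $\Aff^1$-bundle over $\PP^1$.
Put $M=Q\times Q$, with coordinates $u_i,v_i,z_i$ on the $i$-th factor.
On $M$ we have $f=u_1v_1u_2v_2$.

Let $E=\Gm\times M\times\Aff^2$, with coordinate $t$ on $\Gm$ and a column
$y$ of coordinates $y_1,y_2$ on $\Aff^2$. We define a column of functions
on $E$ by
\[
b=\begin{pmatrix}b_1\\ b_2\end{pmatrix}=r_t+fy .
\]
Let $I=(b_1,b_2)\subset\ms O(E)$, let $B$ be the closed subscheme defined
by $I$, and put $U=E\setminus B$. Since $r_t$ has no zero on $\{f=0\}$,
the scheme $B$ is the graph of $-r_t/f$ over the open subset $\{f\ne0\}$ of
$\Gm\times M$. In particular $B$ is smooth of codimension two.
Our variety is
\begin{equation}\label{X}
X=\{\,wb=1\,\}\subset E\times\Aff^2 ,
\end{equation}
where $w=(w_1,w_2)$ is a row of coordinates. It is affine, and $X\to U$ is
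a $\Ga$-torsor for the action
\begin{equation}\label{Ga}
w\longmapsto w+s\,(b_2,-b_1).
\end{equation}
Hence $X$ is smooth and irreducible of dimension eight. For $\tau\in k^*$
we write $F_\tau$, $E_\tau$, $B_\tau$ and $U_\tau$ for the fibres of $X$,
$E$, $B$ and $U$ over $t=\tau$.

The varieties $X$, $U$ and $E$ have the same invertible functions. As $E$
is a tower of affine bundles over $\Gm\times\PP^1\times\PP^1$, these
functions form the group $k^*\cdot t^{\ZZ}$. Therefore every automorphism
$\sigma$ of $X$ satisfies
\begin{equation}\label{units}
\sigma^*t=\lambda t^{\pm1}\quad\text{for some }\lambda\in k^*,
\end{equation}
and so it permutes the fibres $F_\tau$. The precise form of
Theorem \ref{thm} is as follows.

\begin{theorem}\label{thm:main}
Let $X$ be the variety \eqref{X} over $k$.
\begin{enumerate}
\item[\em (i)] For $\lambda\in k^*$, there is an automorphism $\sigma$ of
$X$ with $\sigma^*t=\lambda t$ if and only if $\lambda\in k_0$.
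\item[\em (ii)] Each fibre $F_\tau$ is contained in a single orbit of
$\Aut(X)$.
\item[\em (iii)] The union of the fibres $F_\tau$ with $\tau\in k_0^*$ is
an orbit of $\Aut(X)$.
\end{enumerate}
\end{theorem}

The rest of this section is devoted to the proof. We begin with the
automorphisms which move the fibres.

\begin{proposition}\label{prop:shift}
For every $\lambda\in k_0^*$ there is an automorphism $\sigma$ of $X$ with
$\sigma^*t=\lambda t$.
\end{proposition}

\begin{proof}
Take $G$ as in Corollary \ref{cor:lift}, keep the point of $M$ fixed,
and set
\[
t'=\lambda t,\qquad y'=Gy+\frac{Gr_t-r_{\lambda t}}{f},\qquad w'=wG\inv .
\]
This is an automorphism of $E\times\Aff^2$. As $r_{t'}+fy'=Gb$, it
preserves the function $wb$, and hence it preserves $X$.
\end{proof}

Next we construct automorphisms which fix $t$.

\begin{lemma}\label{lem:vert}
The automorphisms of $X$ over $\Gm\times M$ are transitive on each fibre
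of the projection $X\to\Gm\times M$.
\end{lemma}

\begin{proof}
If $N$ is a constant $2\times2$ matrix with $N^2=0$, the substitution
\[
y\longmapsto y+Nb,\qquad w\longmapsto w(1-fN)
\]
sends $b$ to $(1+fN)b$. So it is an automorphism of $X$ over $\Gm\times M$,
with inverse given by $-N$. In view of \eqref{Ga}, it is enough to show
that the group generated by these substitutions is transitive on the fibre
of $U$ over a given point of $\Gm\times M$.

If $f\ne0$ at this point, $b$ identifies the fibre with
$\Aff^2\setminus\{0\}$, and the matrices $1+fN$ generate $\SL_2(k)$.
If $f=0$, the fibre is the whole $y$-plane, and $b$ is a non-zero constant
vector on it. Every vector which is not proportional to $b$ is of the form
$Nb$, so the substitutions generate all translations.
\end{proof}

\begin{lemma}\label{lem:torsor}
Let $\sigma$ be an automorphism of $E$ such that $\sigma^*I=I$ and
$\sigma^*b\equiv b$ modulo $I^2$. Then $\sigma|_U$ lifts to an automorphism
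of $X$.
\end{lemma}

\begin{proof}
The class $[X]\in H^1(U,\ms O_U)$ of the torsor $X$ is represented by
$1/(b_1b_2)$ on the covering by the sets $\{b_i\ne0\}$. Hence it is
annihilated by $I$. Since $\sigma^*I=I$, the same is true of $\sigma^*[X]$.

Write $\sigma^*b=Sb$, where $S$ is a matrix with $S\equiv1$ modulo $I$.
The pulled back torsor is $\sigma^*X=\{w'Sb=1\}$, and $w'\mapsto w'S$ is a
morphism $\sigma^*X\to X$ over $U$. The identity
\[
\big((Sb)_2,-(Sb)_1\big)\,S=(\det S)\,(b_2,-b_1)
\]
shows that this morphism is equivariant with respect to multiplication by
$\det S$ on $\Ga$. Because $\det S-1\in I$, we obtain
\[
[X]=(\det S)\,\sigma^*[X]=\sigma^*[X].
\]
An isomorphism of torsors $X\simeq\sigma^*X$ gives the required lift.
\end{proof}

\begin{proposition}\label{prop:fibre}
Each fibre $F_\tau$ is contained in a single orbit of $\Aut(X)$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:shift} we may assume $\tau\neq1$. The element
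\[
m=y_2b_1-y_1b_2=y_2\,\ell_t(z_1)-(t-1)\,y_1\,\ell_c(z_2)
\]
of $I$ has degree one in each $z_i$, while $b_1$ and $b_2$ have degree two
in each $z_i$. The resultants
\[
\rho_1=\Res_{z_1}(m,b_2)\in k[t,z_2,y_1,y_2],\qquad
\rho_2=\Res_{z_2}(m,b_1)\in k[t,z_1,y_1,y_2]
\]
belong to $I$, and $\rho_i$ does not depend on the $i$-th factor of $M$.
With $\alpha=1/(1-\tau)$ and $\beta=1/(1-c)$ we have
\begin{align*}
\rho_1\big|_{t=\tau,\;y_1=0}
 &=(\tau-1)^2y_2^2\,\big((\tau-1)\ell_c(z_2)+\alpha(1-\alpha)f_2\,y_2\big),\\
\rho_2\big|_{t=\tau,\;y_2=0}
 &=(\tau-1)^2(c-1)^2y_1^2\,\big(\ell_\tau(z_1)+\beta(1-\beta)f_1\,y_1\big).
\end{align*}
Here $\alpha,\beta\notin\{0,1\}$. The polynomials $\ell_c(z_2)$ and $f_2$
have no common root, and neither do $\ell_\tau(z_1)$ and $f_1$.
Hence over every point of $\{\tau\}\times M$, and for each $i$, there is a
value of $y$ with $\rho_i\neq0$. Such a point lies in $U$, as $\rho_i\in I$.

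Let $\gamma:\Ga\to\SL_2$ be the upper or the lower triangular unipotent
subgroup, and let $s\in k$. Let $\sigma$ act by $\gamma(s\rho_i^2)$ on the
$i$-th factor of $M$, and trivially on the other factors of $E$. This is an
automorphism of $E$, whose inverse is obtained by replacing $s$ with $-s$.
Both are congruent to the identity modulo $\rho_i^2$. So
Lemma \ref{lem:torsor} applies, and $\sigma$ lifts to $X$.

Now take a point of $F_\tau$ lying over $(q_1,q_2)\in M$. By
Lemma \ref{lem:vert} we can arrange that $\rho_i\ne0$ at this point without
changing $(q_1,q_2)$. Choosing $s$ suitably, we can then replace $q_i$ by
$\gamma(x)q_i$ for any given $x\in k$. The two unipotent subgroups generate
$\SL_2(k)$, which is transitive on $Q$. So by repeating this step we reach
a point over any prescribed point of $M$. One more application of
Lemma \ref{lem:vert} finishes the proof.
\end{proof}

It remains to distinguish the fibres. For a smooth variety $V$ over $k$,
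let $A^p(V,K_q)$ be the cohomology in degree $p$ of the Gersten complex
\[
\cdots\lra\bigoplus_{x\in V^{(p)}}K^M_{q-p}(k(x))\lra
\bigoplus_{x\in V^{(p+1)}}K^M_{q-p-1}(k(x))\lra\cdots,
\]
where $V^{(p)}$ is the set of points of codimension $p$. In particular
$A^p(V,K_p)=\CH^p(V)$. We use the following properties of these groups,
for which we refer to \cite{Ro} and \cite[Chapter IX]{EKM}.
\begin{enumerate}
\item[(a)] They form a bigraded algebra over $K^M_*(k)$ which is
contravariant in $V$. Pull-back to an affine bundle is an isomorphism.
\item[(b)] A smooth closed subvariety $i:W\to V$ of codimension $d$ has a
push-forward $i_*:A^{p-d}(W,K_{q-d})\to A^p(V,K_q)$. Its image is the
kernel of the restriction to $V\setminus W$. It commutes with pull-back by
morphisms transversal to $W$, and up to sign with external products.
\item[(c)] The projective bundle formula holds. In particular,
multiplication by the class of a point is an isomorphism
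$K^M_{n}(k)\to A^2(\PP^1\times\PP^1,K_{n+2})$.
\end{enumerate}
By (a), every smooth variety $V$ has a multiplication map
\[
\mu_V:K_2(k)\otimes\CH^2(V)\lra A^2(V,K_4),
\]
and injectivity of $\mu_V$ depends only on the isomorphism class of $V$
over $k$.

Let $\eta\in\CH^1(Q)$ be the pull-back of the class of a point of $\PP^1$,
and put $\xi=\eta\times\eta\in\CH^2(M)$. By (a) and (c),
$\CH^2(M)=\ZZ\xi$ and $\mu_M$ is an isomorphism. We also write $\xi$ for
the pull-backs of this class.

\begin{lemma}\label{lem:conic}
Let $\lambda\in k\setminus\{0,1\}$, and let $j:C_\lambda\to Q$ be the
inclusion of the smooth curve $\{\ell_\lambda(z)=0\}$. Then $u$ is
invertible on $C_\lambda$, and
\[
j_*\{u\}=-\{\lambda\}\,\eta\quad\text{in }A^1(Q,K_2).
\]
\end{lemma}

\begin{proof}
On $C_\lambda$ the product $uv$ is a non-zero constant. The divisor of $u$
on $Q$ is $L_0+L_1$, where $L_n=\{u=0,\ z=n\}$. The line $L_0$ is a fibre
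of $Q\to\PP^1$, so $[L_0]=\eta$ and $[L_1]=-\eta$. The symbol
$\{\ell_\lambda(z),u\}\in K_2(k(Q))$ has residue $\{u\}$ along $C_\lambda$
and residue $-\{\ell_\lambda(n)\}$ along $L_n$, and it has no other
residues. The sum of the residues is zero in $A^1(Q,K_2)$. Since
$\ell_\lambda(0)=1$ and $\ell_\lambda(1)=\lambda$, this gives
$j_*\{u\}=\{\lambda\}[L_1]$.
\end{proof}

\begin{proposition}\label{prop:noniso}
\begin{enumerate}
\item[\em (i)] The map $\mu_{F_1}$ is injective.
\item[\em (ii)] If $\tau\neq1$, then $\CH^2(F_\tau)$ is freely generated by
$\xi$, and $\{\tau,c\}\,\xi=0$ in $A^2(F_\tau,K_4)$.
\item[\em (iii)] If $\tau\notin k_0$, then $F_\tau$ is not isomorphic to
$F_1$ over $k$.
\end{enumerate}
\end{proposition}

\begin{proof}
For every $\tau$, the variety $F_\tau$ is an $\Aff^1$-bundle over
$U_\tau=E_\tau\setminus B_\tau$, and $E_\tau=M\times\Aff^2$. The subvariety
$B_\tau$ is smooth and irreducible of codimension two. So by (a) and (b),
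\begin{equation}\label{CH}
\CH^2(F_\tau)=\ZZ\xi\big/\ZZ[B_\tau].
\end{equation}

For (i), the column $r_1$ has entries $1$ and $0$, so $y=0$, $w=(1,0)$ is a
section of $F_1\to M$. Hence pull-back from $M$ to $F_1$ is injective on
all groups $A^p(-,K_q)$. On $\CH^2$ it is also surjective by \eqref{CH}.
As $\mu_M$ is injective, so is $\mu_{F_1}$.

For (ii), let $o:M\to E_\tau$ be the zero section. By (a), $o^*$ is inverse
to pull-back from $M$. Because $\tau\ne1$, the scheme
$o\inv(B_\tau)=\{r_\tau=0\}$ is equal to $C_\tau\times C_c$. This is smooth
of codimension two, so $o$ is transversal to $B_\tau$. Therefore
\[
o^*[B_\tau]=[C_\tau]\times[C_c]=0,
\]
as $C_\tau$ is a principal divisor. Thus $[B_\tau]=0$, and the first
assertion follows from \eqref{CH}.

The function $f=u_1v_1u_2v_2$ is invertible on $B_\tau$, and hence so are
$u_1$ and $u_2$. If $i:B_\tau\to E_\tau$ is the inclusion, we can therefore
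form the class
\[
\theta=i_*\{u_1,u_2\}\in A^2(E_\tau,K_4).
\]
By (b), $o^*\theta$ is the push-forward of $\{u_1,u_2\}$ from
$C_\tau\times C_c$ to $M$. By Lemma \ref{lem:conic} this equals
\[
\pm\big(\{\tau\}\eta\big)\times\big(\{c\}\eta\big)=\pm\{\tau,c\}\,\xi .
\]
Hence $\theta=\pm\{\tau,c\}\,\xi$ on $E_\tau$. But $\theta$ restricts to
zero on $U_\tau$ by (b). So $\{\tau,c\}\,\xi$ vanishes on $U_\tau$, and
therefore on $F_\tau$.

Finally, let $\tau\notin k_0$. By (ii) and Lemma \ref{lem:K2} (ii),
$\{\tau,c\}\otimes\xi$ is a non-zero element of the kernel of
$\mu_{F_\tau}$. Together with (i) this gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
An automorphism with $\sigma^*t=\lambda t$ maps $F_1$ isomorphically onto
$F_\lambda$. So (i) follows from Propositions \ref{prop:shift} and
\ref{prop:noniso} (iii). Assertion (ii) is Proposition \ref{prop:fibre}.
By (i) and (ii), the orbit which contains $F_1$ contains all $F_\tau$ with
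$\tau\in k_0^*$. If this orbit meets a fibre $F_\tau$, then
$F_\tau\simeq F_1$ by \eqref{units}, and so $\tau\in k_0$ by
Proposition \ref{prop:noniso} (iii). This proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm} and Corollary \ref{cor}]
All fibres $F_\tau$ are non-empty. Hence the orbit in
Theorem \ref{thm:main} (iii) is the whole of $X(k)$ exactly when $k=k_0$.
This proves Theorem \ref{thm}.

Let $(\sigma_s)_{s\in T}$ be an algebraic family of automorphisms over a
connected $k_0$-variety $T$, and suppose that it contains the identity.
For $x\in X(k_0)$ consider the regular function
$\varphi(s)=t(\sigma_s(x))$ on $T$. Take $k\neq k_0$. By
Theorem \ref{thm:main} (iii), all values of $\varphi$ on $T(k)$ lie in
$k_0$. A non-constant regular function on a connected variety omits only
finitely many values, so $\varphi$ is constant and equal to $t(x)$.
Thus $\Aut^0(X)$ fixes $t$.

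By \eqref{units} and Theorem \ref{thm:main} (i), the image of $\Aut(X_k)$
in $\Aut(\Gm)$ contains $k_0^*$ as a subgroup of index at most two, so it
is countable. Each orbit therefore meets only countably many fibres. If $k$
is uncountable, there are uncountably many orbits.
\end{proof}

\section{Comment on other ground fields}
Some restriction on $k_0$ is necessary in Theorem \ref{thm}. This follows
from a standard argument, of the kind used in \cite{KR}.

\begin{proposition}\label{prop:large}
Let $K\subset K'$ be algebraically closed fields, and suppose that $K$ has
infinite transcendence degree over its prime field. If a variety $Y$ over
$K$ is homogeneous, then so is $Y_{K'}$.
\end{proposition}

\begin{proof}
Choose a finitely generated subfield $K_1\subset K$ over which $Y$ and a
point $y_0\in Y(K)$ are defined. Let $y\in Y(K')$, and let $L$ be the
algebraic closure of $K_1(y)$ in $K'$. As $L$ has finite transcendence
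degree over $K_1$, there is a $K_1$-embedding $\iota:L\to K$.
By assumption, some $\sigma\in\Aut(Y)$ maps $y_0$ to $\iota(y)$.
The automorphism $\sigma$ and its inverse are defined over a finitely
generated $\iota(L)$-subalgebra of $K$. By the Nullstellensatz this algebra
has an $\iota(L)$-algebra homomorphism to $\iota(L)$. Specialising $\sigma$
along it and applying $\iota\inv$, we obtain an automorphism of $Y_L$ which
maps $y_0$ to $y$.
\end{proof}

Thus homogeneity is preserved under extension of $\CC$, but not under
extension of $\ol\QQ$ or $\ol{\FF_p(x)}$. We do not settle the question for
the other algebraically closed fields of finite transcendence degree.
Our proof needs both the vanishing of $K_2(k_0)$ and an element of infinite
order in $k_0^*$. The second condition fails for $\ol{\FF}_p$, and by
Lemma \ref{lem:K2} (ii) the first fails for all the remaining fields.
We also do not know the smallest dimension in which Theorem \ref{thm} holds.

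\end{document}
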